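\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ma}{\mathcal{M}^\alpha}
\newcommand{\Na}{\mathcal{N}^\alpha}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dz}{\,\mathrm{d}z}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Parabolic Lipschitz truncation by an explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the parabolic Lipschitz truncation theorem of Diening, Schwarzacher, Stroffolini and Verde, including the zero boundary values, the bound for the distributional time derivative and the integration by parts formula. The truncation is the difference of two McShane extensions, and no Whitney covering is used. As an application we reprove their caloric approximation lemma, with an explicit rate. Orlicz growth is allowed throughout.
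\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz truncation replaces a Sobolev function by a Lipschitz function that agrees with it wherever the maximal function of the gradient is not too large. In the stationary case the construction is short: the function is already Lipschitz on this \emph{good set}, and one extends it from there. The argument goes back to Liu~\cite{Liu77} and Acerbi and Fusco~\cite{AF84,AF88}. Zero boundary values are treated in \cite{FJM02,DMS08}, and a recent variant can be found in~\cite{Sch26}.

In parabolic problems the truncation is paired with a time derivative that is only a distribution. To compute this pairing one differentiates the truncation in time on the \emph{bad set}, and Lipschitz continuity in the parabolic metric does not allow that. Kinnunen and Lewis~\cite{KL02} therefore glued local averages along a Whitney covering of the bad set. The method was developed further in \cite{DRW10,BDS13}. Diening, Schwarzacher, Stroffolini and Verde~\cite{DSSV17} obtained a version that keeps zero boundary values and controls the distributional time derivative. The later constructions known to us, such as \cite{AB18,KKS23,KOS25,OSS23}, also rest on Whitney coverings.

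We show that the theorem of \cite{DSSV17} follows from an extension formula, much as in the stationary case. We state it here for $p$-growth; the Orlicz version is Theorem~\ref{thm:orlicz}.

Let $J=(t^-,t^+)$ be a bounded interval, let $\Omega\subset\R^m$ be a bounded open set with fat complement (Remark~\ref{rem:fat}), and put $Q=J\times\Omega$. We consider $w\colon Q\to\R^n$ with
\begin{equation}\label{eq:w}
\partial_t w=\Div G\quad\text{in }\mathcal D'(Q),\qquad w(t^-)=0 .
\end{equation}
Fix $\alpha,\lambda>0$. The parabolic metric on $\R^{m+1}$ and its balls are
\begin{gather*}
d\big((t,x),(s,x')\big)=\max\big\{\alpha^{-1/2}|t-s|^{1/2},\,|x-x'|\big\},\\
Q_r(t,x)=(t-\alpha r^2,t+\alpha r^2)\times B_r(x).
\end{gather*}
For a function $f$ and a distribution $a$ let
\[
\Ma f(z)=\sup_{Q_r\ni z}\fint_{Q_r}|f|,\qquad
\Na a(z)=\sup_{Q_r\ni z}\ \sup_{\xi}\ \frac{r\,|\langle a,\xi\rangle|}{|Q_r|},
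\]
where $\xi$ ranges over $C_0^\infty(Q_r)$ with $\|\xi\|_\infty+r\|\nabla\xi\|_\infty+\alpha r^2\|\partial_t\xi\|_\infty\le1$. The bad set is the open set
\[
\Oc=\{\Ma(\chi_Q\nabla w)>\lambda\}\cup\{\alpha\Ma(\chi_QG)>\lambda\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{DSSV17}}]\label{thm:p}
Let $1<p<\infty$, and suppose that $w\in L^p(J,W^{1,p}_0(\Omega))$ and $G\in L^{p'}(Q)$ solve \eqref{eq:w}. There is a function $v=w^\alpha_\lambda$ on $\R^{m+1}$, which vanishes for $t\le t^-$ and for $x\notin\Omega$ and lies in $L^p(J,W^{1,p}_0(\Omega))$, such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item $v=w$ almost everywhere in $Q\setminus\Oc$.
\item $\Ma(\nabla v)\le c\lambda$.
\item $\int_Q|\nabla(v-w)|^p\dz\le c\int_{Q\cap\Oc}|\nabla w|^p\dz+c\lambda^p|\Oc|$.
\item $\alpha\,\Na(\partial_tv)\le c\lambda$.
\item $|v(z)-v(z')|\le c\lambda\,d(z,z')$ for all $z,z'\in\R^{m+1}$.
\item $v$ is locally Lipschitz in $(t,x)$ on $Q\cap\Oc$. If $\eta$ is a bounded Lipschitz function on $\R^{m+1}$ that vanishes for $t\ge t^+$, then
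\[
\langle\partial_tw,v\eta\rangle
=\frac12\int_Q\big(|v|^2-2w\cdot v\big)\partial_t\eta\dz
+\int_{Q\cap\Oc}\partial_tv\cdot(v-w)\,\eta\dz .
\]
Here $\langle\partial_tw,v\eta\rangle=-\int_QG:\nabla(v\eta)\dz$, and all integrals converge absolutely.
\end{enumerate}
The constant $c$ depends only on $m,n,p$ and the fatness constant of $\Omega$.
\end{theorem}

The truncation is given, component by component, by
\begin{equation}\label{eq:v}
v(z)=\sup_{y\in F}\big(w(y)-L\,d(z,y)\big)_+\;-\;\sup_{y\in F}\big(-w(y)-L\,d(z,y)\big)_+ ,
\end{equation}
where $F$ is the good set and $L=c\lambda$. Each supremum is an extension in the sense of McShane~\cite{McS34}. Two observations make the formula work. First, $d^2$ is Lipschitz in time. Hence $\alpha|\partial_tv|\le c\lambda/d(\cdot,F)$, which is the bound that the Whitney construction was designed to give. Second, \eqref{eq:v} is the $L$-Lipschitz extension of smallest modulus, so it vanishes on the parabolic boundary by itself. We therefore need not add the boundary to $F$, which would decrease $d(\cdot,F)$ and spoil the first bound.

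Once (a) and (e) are known, (b), (c) and (d) are immediate, and (f) follows by dominated convergence. The proof needs no Whitney covering, partition of unity, reflection in time or Orlicz--Poincar\'e inequality, nor the limit passage that \cite{DSSV17} takes from \cite{DRW10}. What we keep from \cite{KL02,DRW10,DSSV17} is the Poincar\'e inequality through weighted spatial means, and the pairing of $\partial_tv$ with $v-w$ on the bad set. Unlike the Whitney truncation, \eqref{eq:v} need not be smooth on the bad set, and it is not linear in $w$ when that set is fixed. Neither property is part of the theorem.

The application in \cite{DSSV17} is a caloric approximation lemma. We prove it as well; the Orlicz version is Theorem~\ref{thm:almost}. Here $B$ is a ball, and $2Q$ is the cylinder concentric with $Q=J\times B$ that has twice its radius and four times its height.

\begin{theorem}[{\cite[Theorem 1.2]{DSSV17}}]\label{thm:pcal}
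Let $1<p<\infty$, $\sigma,\theta\in(0,1)$ and $q\in[1,\infty)$. For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $Q=J\times B\subset\tilde Q\subset2Q$ and $u\in L^p(J,W^{1,p}(B))$, with $\partial_tu=\Div H$ in $Q$ and $\Phi:=\fint_{\tilde Q}|\nabla u|^p+|H|^{p'}\dz<\infty$. Suppose that
\[
\Big|\fint_Q-u\cdot\partial_t\xi+|\nabla u|^{p-2}\nabla u:\nabla\xi\dz\Big|\le\delta\big(\Phi+\|\nabla\xi\|_\infty^p\big)
\quad\text{for all }\xi\in C_0^\infty(Q).
\]
Then the $p$-caloric function $h$ with $h=u$ on the parabolic boundary of $Q$ satisfies
\[
\bigg(\fint_J\Big(\fint_B\Big(\frac{|u-h|^2}{|J|}\Big)^{\sigma}\dx\Big)^{\frac q\sigma}\dt\bigg)^{\frac1q}
+\Big(\fint_Q|V(\nabla u)-V(\nabla h)|^{2\theta}\dz\Big)^{\frac1\theta}\le\epsilon\,\Phi ,
\]
where $V(\mathbf P)=|\mathbf P|^{(p-2)/2}\mathbf P$.
\end{theorem}

The $p$-caloric approximation method is due to B\"ogelein, Duzaar and Mingione~\cite{BDM13}, who argued by contradiction. We follow the direct strategy of \cite{DSV12,DSSV17}, which is to test with a truncation at a well chosen level. We find the level from the weak type inequality, without the strong maximal operator, and obtain both norms from a single estimate in measure. The proof gives $\epsilon=c\,(\log\frac1\delta)^{-\beta}$ with an explicit $\beta>0$.

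\section{Parabolic Lipschitz truncation}\label{sec:trunc}

From now on we only assume that $w\in L^1(J,W^{1,1}_0(\Omega))$ and $G\in L^1(Q)$. Both are extended by zero to $\R^{m+1}$. Then \eqref{eq:w}, with its initial condition, means that
\begin{equation}\label{eq:weak}
\int w\cdot\partial_t\xi\dz=\int G:\nabla\xi\dz
\qquad\text{for all }\xi\in C_0^\infty\big((-\infty,t^+)\times\Omega\big).
\end{equation}
Constants $c$ depend only on $m$, $n$, the number $A_1$ below and, where an N-function occurs, on its structure constants. We use Lebesgue's differentiation theorem for the balls $Q_r$ and the weak type inequality $|\{\Ma f>s\}|\le c\|f\|_1/s$. The constant does not depend on $\alpha$, as one sees by rescaling time.

\begin{remark}\label{rem:fat}
As in \cite{DSSV17}, $\Omega$ has \emph{fat complement} if there is $A_1\ge1$ such that $|B|\le A_1|B\setminus\Omega|$ for all balls $B=B_{2\dist(x,\Omega^c)}(x)$ with $x\in\Omega$. Bounded Lipschitz domains are examples. The condition implies
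\begin{equation}\label{eq:fat}
|B_r(x_0)|\le c\,|B_r(x_0)\setminus\Omega|\qquad\text{for all }x_0\notin\Omega,\ r>0.
\end{equation}
Indeed, for $x\in\Omega\cap B_{r/3}(x_0)$ the ball $B$ lies in $B_r(x_0)$. So the Hardy--Littlewood maximal function of $\chi_{B_r(x_0)\setminus\Omega}$ is at least $1/A_1$ almost everywhere in $B_{r/3}(x_0)$, and its weak type inequality gives \eqref{eq:fat}.
\end{remark}

An \emph{N-function} is a convex function $\phi\colon[0,\infty)\to[0,\infty)$ with $\phi(0)=\phi'(0)=0$, $\phi'>0$ on $(0,\infty)$ and $\phi'(s)\to\infty$ as $s\to\infty$. It satisfies the \emph{$\Delta_2$-condition} if $\phi(2s)\le c\,\phi(s)$ for all $s\ge0$. We write $L^\phi$ and $W^{1,\phi}_0$ for the Orlicz space and the Orlicz--Sobolev closure of $C_0^\infty$.

\begin{theorem}[{\cite[Theorem 2.3]{DSSV17}}]\label{thm:orlicz}
Let $\phi$ be an N-function with the $\Delta_2$-condition. Suppose that $w\in L^1(J,W^{1,1}_0(\Omega))$ and $G\in L^1(Q)$ solve \eqref{eq:w} and that $\nabla w\in L^\phi(Q)$. There is a function $v$ on $\R^{m+1}$, which vanishes for $t\le t^-$ and for $x\notin\Omega$ and lies in $L^\phi(J,W^{1,\phi}_0(\Omega))$, such that {\rm(a)}, {\rm(b)}, {\rm(d)}, {\rm(e)} and {\rm(f)} of Theorem~\ref{thm:p} hold, together with
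\begin{align}
\int_Q\phi(|\nabla(v-w)|)\dz&\le c\int_{Q\cap\Oc}\phi(|\nabla w|)\dz+c\,\phi(\lambda)|\Oc|,\tag{c}\\
\int_{Q\cap\Oc}|v-w|\Big(|\partial_tv|+\frac{|v|}{|J|}\Big)\dz&\le c\,\frac{\lambda^2}{\alpha}\,|\Oc|.\tag{g}
\end{align}
\end{theorem}

Theorem~\ref{thm:p} is the case $\phi(s)=s^p$. In (c) the constant multiplies both terms, as in \cite[Lemma 2.15]{DSSV17}. Estimate (g) is not listed in the theorem of \cite{DSSV17}, but is needed to apply (f). Defining $\Ma$ with cylinders of height $\alpha r^2$ instead of $2\alpha r^2$ changes only the constants below.

\begin{remark}
The fat complement and the zero initial value are standing hypotheses in \cite[Section 2]{DSSV17}, although its introduction omits them. The initial condition cannot be dropped. Let $G=0$ and let $w\in C_0^\infty(\Omega)$ be independent of time and equal to $1$ on a ball $2B$. For any $\lambda$, the set $J\times B$ misses $\Oc$ once $\alpha$ is large. Then (a), (b) and the lateral boundary values would give $1\le c\lambda\diam\Omega$ for every $\lambda>0$.
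\end{remark}

\begin{remark}\label{rem:test}
We use the following standard approximation. Let $\xi$ be continuous, vanish outside a bounded open set $W$, and have $\nabla\xi\in L^\infty$. Replace each component $\xi^i$ by $(\xi^i-\frac1k)_+-(-\xi^i-\frac1k)_+$ and mollify. This gives $\xi_k\in C_0^\infty(W)$ with $\xi_k\to\xi$ uniformly, $\|\nabla\xi_k\|_\infty\le\|\nabla\xi\|_\infty$ and $\nabla\xi_k\to\nabla\xi$ almost everywhere. The same holds for $\partial_t\xi$ if it is bounded. Thus \eqref{eq:weak} holds for Lipschitz functions $\xi$ that vanish outside $(T,t^+)\times\Omega$ for some $T\in\R$. Likewise, a Lipschitz function on $\R^m$ that vanishes outside $\Omega$ belongs to $W^{1,\phi}_0(\Omega)$.
\end{remark}

\subsection{Parabolic Poincar\'e type inequality}

We work in the half space $X=(-\infty,t^+)\times\R^m$, with the cylinders $P_r(z)=Q_r(z)\cap X$ for $z\in X$. Note that $\frac12|Q_r|\le|P_r(z)|\le|Q_r|$. The mean of $w$ over a set $P$ is denoted by $\langle w\rangle_P$.

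\begin{lemma}\label{lem:poincare}
For all $z\in X$ and $r>0$,
\[
\fint_{P_r(z)}|w-\langle w\rangle_{P_r(z)}|\le c\,r\fint_{Q_{2r}(z)}\big(|\nabla w|+\alpha|G|\big).
\]
\end{lemma}

\begin{proof}
Write $P_r(z)=I\times B$. We choose a probability density $\zeta\le c/|B|$ on $2B$ and put $a(t)=\int w(t,x)\zeta(x)\dx$. If $B\not\subset\Omega$, let $\zeta$ be the normalized indicator of $2B\setminus\Omega$. This is allowed by \eqref{eq:fat}, and $a=0$. If $B\subset\Omega$, take $\zeta\in C_0^\infty(B)$ with $|\nabla\zeta|\le c/(r|B|)$. Then $a'=-\int G\,\nabla\zeta\dx$ on $I$ by \eqref{eq:weak}. In both cases
\[
\osc_Ia\le c\,\alpha r\fint_{I\times B}|G|.
\]
Poincar\'e's inequality in space gives $\int_{2B}|w(t)-a(t)|\dx\le cr\int_{2B}|\nabla w(t)|\dx$ for almost every $t$. Together these prove the claim with the constant $\langle a\rangle_I$ in place of $\langle w\rangle_{P_r(z)}$. Passing to the mean costs a factor of two.
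\end{proof}

\subsection{Estimates on the good set}

Put
\[
F=X\setminus\Oc,\qquad U=X\cap\Oc,\qquad Z=\{(t,x)\in\R^{m+1}: t\le t^-\text{ or }x\notin\Omega\}.
\]
The good set $F$ is not empty, since $|\Oc|<\infty$. The next lemma is the usual Campanato argument; compare \cite{DaP65}.

\begin{lemma}\label{lem:good}
After a change of $w$ on a null set, there is $L=c\lambda$ such that for all $y,y'\in F$, $z\in Z$ and $r>0$,
\begin{align}
\fint_{P_r(y)}|w-w(y)|&\le c\lambda r,\label{eq:mean}\\
|w(y)-w(y')|&\le L\,d(y,y'),\label{eq:lipF}\\
|w(y)|&\le L\,d(y,z).\label{eq:bdry}
\end{align}
\end{lemma}

\begin{proof}
Let $a_r=\langle w\rangle_{P_r(y)}$. Since $y\notin\Oc$, Lemma~\ref{lem:poincare} gives $\fint_{P_r(y)}|w-a_r|\le c\lambda r$. Hence $|a_s-a_r|\le c\lambda r$ for $r/2\le s\le r$ and, by summing over dyadic scales, for all $0<s\le r$. So $a_s$ converges as $s\to0$. The limit equals $w(y)$ for almost every $y\in F$, and we take it as the value of $w$ at every $y\in F$. This proves \eqref{eq:mean}.

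For \eqref{eq:lipF} let $r=d(y,y')>0$. Average $|w(y)-w(y')|\le|w-w(y)|+|w-w(y')|$ over $P_r(y')\subset P_{2r}(y)$ and use \eqref{eq:mean} twice.

For \eqref{eq:bdry} write $y=(t,x)$, $z=(t',x')$ and let $r>d(y,z)$. The set $P_{2r}(y)\cap Z$ contains $(t'-\alpha r^2,t')\times B_r(x')$ if $t'\le t^-$, and it contains $(t-\alpha r^2,t)\times(B_r(x')\setminus\Omega)$ if $x'\notin\Omega$. By \eqref{eq:fat}, $w$ therefore vanishes on a fixed fraction of $P_{2r}(y)$. Now \eqref{eq:mean} gives $|w(y)|\le c\lambda r$, and we let $r\downarrow d(y,z)$.
\end{proof}

\section{Lipschitz property and integration by parts}\label{sec:lip}

Define $v$ on $\R^{m+1}$ by \eqref{eq:v}, with $L$ from Lemma~\ref{lem:good}. Let $\varrho(z)=d(z,F)$. As $\Oc$ is open, $\varrho>0$ on $U$.

\begin{lemma}\label{lem:lip}
We have $v=w$ on $F$ and $v=0$ on $Z$. Moreover,
\begin{align}
|v(z)-v(z')|&\le c\lambda\,d(z,z')&&\text{for }z,z'\in\R^{m+1},\label{eq:lip}\\
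|v(t,x)-v(s,x)|&\le\frac{c\lambda\,|t-s|}{\alpha\,\varrho(t,x)}&&\text{for }(t,x)\in U,\ s\in\R.\label{eq:time}
\end{align}
In particular, $v$ is locally Lipschitz in $(t,x)$ on $U$, with $|\partial_tv|\le c\lambda/(\alpha\varrho)$.
\end{lemma}

\begin{proof}
Let $f$ be a component of $w$ or of $-w$, and put $Ef(z)=\sup_{y\in F}(f(y)-L\,d(z,y))_+$. Thus $v^i=Ew^i-E(-w^i)$. By \eqref{eq:lipF} we have $Ef=f_+$ on $F$, and by \eqref{eq:bdry} we have $Ef=0$ on $Z$. This proves the first two claims. Next, $Ef$ is finite everywhere and
\[
|Ef(z)-Ef(z')|\le L\sup_{y\in F}|d(z,y)-d(z',y)|.
\]
The triangle inequality gives \eqref{eq:lip}. If $z=(t,x)\in U$ and $z'=(s,x)$, then for $y\in F$
\[
|d(z,y)-d(z',y)|=\frac{|d(z,y)^2-d(z',y)^2|}{d(z,y)+d(z',y)}\le\frac{|t-s|}{\alpha\,\varrho(z)},
\]
which gives \eqref{eq:time}.
\end{proof}

The factor $1/\varrho$ in the time derivative is compensated by the smallness of $v-w$.

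\begin{lemma}\label{lem:hardy}
We have $\displaystyle\int_U\frac{|v-w|}{\varrho}\dz\le c\lambda|U|$.
\end{lemma}

\begin{proof}
Let $z\in U$ and $r=\varrho(z)$, and pick $y\in F$ with $d(z,y)<2r$. Since $P_r(z)\subset P_{3r}(y)$ and $v(y)=w(y)$, estimates \eqref{eq:mean} and \eqref{eq:lip} give
\[
\frac1{\varrho(z)}\fint_{P_{\varrho(z)}(z)}|v-w|\le\frac cr\fint_{P_{3r}(y)}\big(|v-v(y)|+|w-w(y)|\big)\le c\lambda.
\]
If $z'\in U$ and $z\in P_{\varrho(z')/2}(z')$, then $\frac12\varrho(z')<\varrho(z)<2\varrho(z')$. Hence $z\in U$ and $z'\in P_{\varrho(z)}(z)$. By Fubini's theorem,
\begin{align*}
\int_U\frac{|v-w|}{\varrho}\dz'
&=\int_U\fint_{P_{\varrho(z')/2}(z')}\frac{|v-w|(z')}{\varrho(z')}\dz\dz'\\
&\le c\int_U\frac1{\varrho(z)}\fint_{P_{\varrho(z)}(z)}|v-w|(z')\dz'\dz\le c\lambda|U|.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:parts}
If $\eta$ is bounded and Lipschitz on $\R^{m+1}$ and vanishes for $t\ge t^+$, then
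\[
\int_QG:\nabla(v\eta)\dz=\int_Q\Big(w\cdot v-\frac{|v|^2}2\Big)\partial_t\eta\dz+\int_{Q\cap\Oc}(w-v)\cdot\partial_tv\,\eta\dz.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lip}, $v$ and $\nabla v$ are bounded. Put $v_\tau(t,x)=\fint_{t-\tau}^{t+\tau}v(s,x)\ds$, so that $\partial_tv_\tau(t)=(v(t+\tau)-v(t-\tau))/(2\tau)$. The function $v_\tau\eta$ is Lipschitz and vanishes outside $(t^--\tau,t^+)\times\Omega$. By Remark~\ref{rem:test} we may use it in \eqref{eq:weak}:
\[
\int G:\nabla(v_\tau\eta)=\int w\cdot v_\tau\,\partial_t\eta+\int(w-v)\cdot\partial_tv_\tau\,\eta+\int v\cdot\partial_tv_\tau\,\eta.
\]
We let $\tau\to0$ and use dominated convergence in each term. The first two integrals tend to $\int G:\nabla(v\eta)$ and $\int w\cdot v\,\partial_t\eta$. The third integrand vanishes almost everywhere outside $Q\cap\Oc$. On that set it converges almost everywhere to $(w-v)\cdot\partial_tv\,\eta$. By \eqref{eq:time} it is bounded by $c\lambda\|\eta\|_\infty|v-w|/(\alpha\varrho)$, which is integrable by Lemma~\ref{lem:hardy}. Finally, a shift in time gives
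\[
\int v\cdot\partial_tv_\tau\,\eta\dz=\int v(t)\cdot v(t+\tau)\,\frac{\eta(t)-\eta(t+\tau)}{2\tau}\dz\longrightarrow-\frac12\int_Q|v|^2\partial_t\eta\dz.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
Lemma~\ref{lem:lip} gives (a), (e) and the boundary values. By (e) we have $|\nabla v|\le c\lambda$. This gives (b) and, by Remark~\ref{rem:test}, $v\in L^\phi(J,W^{1,\phi}_0(\Omega))$. The gradient $\nabla(v-w)$ vanishes almost everywhere in $Q\setminus\Oc$ and is bounded by $|\nabla w|+c\lambda$ in $Q\cap\Oc$. So (c) follows from the $\Delta_2$-condition.

For (d), let $\xi\in C_0^\infty(Q_r(z_0))$ with $\alpha r^2\|\partial_t\xi\|_\infty\le1$. By (e),
\[
|\langle\partial_tv,\xi\rangle|=\Big|\int\big(v-v(z_0)\big)\cdot\partial_t\xi\dz\Big|\le\frac{c\lambda}{\alpha r}\,|Q_r|.
\]
Property (f) follows from Lemmas~\ref{lem:lip} and~\ref{lem:parts}. Finally, \eqref{eq:time} with $s=t^-$ shows that $|v|/|J|\le c\lambda/(\alpha\varrho)$ on $Q\cap\Oc$. The same bound holds for $|\partial_tv|$, so Lemma~\ref{lem:hardy} gives (g).
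\end{proof}

\section{The $\phi$-caloric approximation}\label{sec:caloric}

In this section $\Omega=B$ is a ball, so that $A_1$ depends only on $m$. The hypothesis on $\phi$ is that of \cite{DSSV17}.

\begin{assumption}\label{ass:phi}
The N-function $\phi$ belongs to $C^1([0,\infty))\cap C^2((0,\infty))$, and $\phi'(s)\sim s\phi''(s)$ uniformly in $s>0$.
\end{assumption}

Let $\phi^*(s)=\sup_{r\ge0}(rs-\phi(r))$, and for matrices $\mathbf P$ let
\[
A(\mathbf P)=\phi'(|\mathbf P|)\frac{\mathbf P}{|\mathbf P|},\qquad
V(\mathbf P)=\sqrt{|\mathbf P|\,\phi'(|\mathbf P|)}\,\frac{\mathbf P}{|\mathbf P|}.
\]
We use the following standard consequences of Assumption~\ref{ass:phi}; see \cite{DE08}, in particular Lemma~3. Both $\phi$ and $\phi^*$ satisfy the $\Delta_2$-condition. There is $b>1$ with $\phi(Ks)\le K^b\phi(s)$ for all $K\ge1$. Moreover,
\begin{gather*}
\phi(s)\le s\phi'(s)\le c\,\phi(s),\qquad \phi^*(\phi'(s))\sim\phi(s),\\
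\big(A(\mathbf P)-A(\mathbf R)\big):(\mathbf P-\mathbf R)\sim|V(\mathbf P)-V(\mathbf R)|^2 .
\end{gather*}

We first select a level at which the bad set is small, in the spirit of \cite{DMS08} and \cite[Lemma 4.1]{DSSV17}.

\begin{lemma}\label{lem:level}
Let $0\le g\in L^\phi(Q)$ be extended by zero, and suppose that $|\nabla w|\le g$ and $|G|\le2\phi'(g)$. For all $\gamma>0$ and $K>1$ there is $s\in[\gamma,K\gamma]$ such that the bad set with parameters $\lambda=3s$ and $\alpha=s/\phi'(s)$ satisfies
\[
\frac{\lambda^2}{\alpha}|\Oc|+\lambda\int_\Oc\phi'(g)\dz\le\frac{c}{\log K}\int_Q\phi(g)\dz.
\]
\end{lemma}

\begin{proof}
Put $e(s)=\int_{\{g>s\}}\big(g\,\phi'(s)+s\,\phi'(g)\big)\dz$. By Fubini's theorem and $\phi'(s)/s\le c\,\phi''(s)$,
\[
\int_0^\infty e(s)\,\frac{\mathrm ds}{s}\le c\int_Qg\,\phi'(g)\dz\le c\int_Q\phi(g)\dz.
\]
Hence $e(s)\le c\,(\log K)^{-1}\int_Q\phi(g)\dz$ for some $s\in[\gamma,K\gamma]$. On $\{g\le s\}$ we have $|\nabla w|\le s$ and $\alpha|G|\le2s$. Therefore
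\[
\Oc\subset\Big\{\Ma\Big(\chi_{\{g>s\}}\big(g+2\alpha\phi'(g)\big)\Big)>s\Big\},
\]
and the weak type inequality gives $s\phi'(s)|\Oc|\le c\,e(s)$. It remains to note that $\lambda^2/\alpha=9s\phi'(s)$ and $s\int_\Oc\phi'(g)\dz\le s\phi'(s)|\Oc|+e(s)$.
\end{proof}

Now let $Q=J\times B\subset\tilde Q\subset2Q$. Let $u\in L^1(J,W^{1,1}(B))$ satisfy $\partial_tu=\Div H$ in $Q$, and suppose that
\[
\Phi:=\fint_{\tilde Q}\phi(|\nabla u|)+\phi^*(|H|)\dz<\infty.
\]
As in \cite{DSSV17}, the \emph{comparison function} $h$ is the weak solution of $\partial_th=\Div A(\nabla h)$ in $Q$ with $h=u$ on the parabolic boundary. Precisely, $w=u-h$ lies in $C(\overline J,L^2(B))\cap L^1(J,W^{1,1}_0(B))$, has $\nabla w\in L^\phi(Q)$, solves \eqref{eq:w} with $G=H-A(\nabla h)$, and satisfies the energy identity
\[
\frac12\int_B|w(\tau)|^2\dx=-\int_{t^-}^{\tau}\!\int_BG:\nabla w\dx\dt\qquad(\tau\in J).
\]
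We take the existence of $h$ from the classical theory of monotone operators. See \cite[Chapter 2]{Lio69} for power growth; the same method applies under the $\Delta_2$-condition for $\phi$ and $\phi^*$. By Young's inequality,
\[
-G:\nabla w=\big(A(\nabla h)-H\big):(\nabla u-\nabla h)\le-\tfrac12\phi(|\nabla h|)+c\,\phi(|\nabla u|)+c\,\phi^*(|H|).
\]
Since $|\tilde Q|\le2^{m+2}|Q|$, it follows that
\begin{equation}\label{eq:energy}
\sup_{t\in J}\fint_B\frac{|w(t)|^2}{|J|}\dx+\fint_Q\phi(|\nabla h|)\dz\le c\,\Phi.
\end{equation}

The next result is \cite[Theorem 4.2]{DSSV17}, with a rate.

\begin{theorem}\label{thm:almost}
Let $\phi$ satisfy Assumption~\ref{ass:phi}, and let $\sigma,\theta\in(0,1)$, $q\in[1,\infty)$ and $0<\delta\le\frac13$. Suppose that
\begin{equation}\label{eq:almost}
\Big|\fint_Q-u\cdot\partial_t\xi+A(\nabla u):\nabla\xi\dz\Big|\le\delta\big(\Phi+\phi(\|\nabla\xi\|_\infty)\big)
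\end{equation}
for all $\xi\in C_0^\infty(Q)$. Then
\begin{multline*}
\bigg(\fint_J\Big(\fint_B\Big(\frac{|u-h|^2}{|J|}\Big)^{\sigma}\dx\Big)^{\frac q\sigma}\dt\bigg)^{\frac1q}
+\Big(\fint_Q|V(\nabla u)-V(\nabla h)|^{2\theta}\dz\Big)^{\frac1\theta}\\
\le c\Big(\log\frac1\delta\Big)^{-\beta}\Phi,
\end{multline*}
where $\beta=\frac13\min\{\frac1q,\frac{1-\sigma}\sigma,\frac{1-\theta}\theta\}$. The constant $c$ depends only on $m,n,\sigma,\theta,q$ and the constants in Assumption~\ref{ass:phi}.
\end{theorem}

\begin{proof}
By \eqref{eq:energy} we may assume $\Phi>0$. Define $\gamma$ by $\phi(\gamma)=\Phi$, and put
\[
\mu=\Big(\log\frac1\delta\Big)^{-1/3}\le1,\qquad K=\delta^{-1/(2b)},\qquad g=|\nabla u|+|\nabla h|+(\phi')^{-1}(|H|).
\]
Then $\fint_Q\phi(g)\dz\le c\Phi$ by \eqref{eq:energy}. Lemma~\ref{lem:level} provides $\lambda\le3K\gamma$ and $\alpha$ with $\lambda^2/\alpha\ge\Phi$ and
\begin{equation}\label{eq:small}
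\frac{\lambda^2}{\alpha}|\Oc|+\lambda\int_{Q\cap\Oc}\phi'(g)\dz\le c\mu^3\Phi|Q|.
\end{equation}
In particular, $|\Oc|\le c\mu^3|Q|$. Let $v$ be the corresponding truncation of $w$, and let $\eta(t)=\min\{1,(t^+-t)_+/|J|\}$.

The integral in \eqref{eq:almost} equals $\fint_Q(A(\nabla u)-H):\nabla\xi\dz$. In this form, by Remark~\ref{rem:test}, the inequality extends to $\xi=v\eta$. We have $\phi(\|\nabla\xi\|_\infty)\le cK^b\Phi$ and $\delta K^b=\sqrt\delta\le\mu^3$. Since $G=H-A(\nabla h)$, we obtain
\begin{equation}\label{eq:tested}
\int_Q\big(A(\nabla u)-A(\nabla h)\big):\nabla v\,\eta\dz+\langle\partial_tw,v\eta\rangle\le c\mu^3\Phi|Q|.
\end{equation}
By (a) and (b), the first term is at least
\[
\frac1c\int_{Q\setminus\Oc}|V(\nabla u)-V(\nabla h)|^2\eta\dz-c\lambda\int_{Q\cap\Oc}\phi'(g)\dz.
\]
By (f), (a) and (g), the second term satisfies
\begin{align*}
\langle\partial_tw,v\eta\rangle
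&=\int_Q\frac{|v|^2}{2|J|}\dz+\int_{Q\cap\Oc}(v-w)\cdot\Big(\eta\,\partial_tv-\frac v{|J|}\Big)\dz\\
&\ge\int_{Q\setminus\Oc}\frac{|w|^2}{2|J|}\dz-c\,\frac{\lambda^2}\alpha|\Oc|.
\end{align*}
Put $f=|w|^2/|J|+|V(\nabla u)-V(\nabla h)|^2$. From \eqref{eq:small} and \eqref{eq:tested} we get $\int_{Q\setminus\Oc}f\eta\dz\le c\mu^3\Phi|Q|$. Hence $S=\{z\in Q:f(z)>\mu\Phi\}$ satisfies
\[
|S|\le|\Oc|+|Q\cap\{\eta<\mu\}|+\frac1{\mu^2\Phi}\int_{Q\setminus\Oc}f\eta\dz\le c\mu|Q|.
\]

Let $\omega(t)=|\{x:(t,x)\in S\}|/|B|$. We use $f\le\mu\Phi$ outside $S$, and H\"older's inequality with \eqref{eq:energy} on $S$:
\begin{align*}
\fint_Q|V(\nabla u)-V(\nabla h)|^{2\theta}\dz&\le(\mu\Phi)^\theta+c\,\Phi^\theta\mu^{1-\theta},\\
\fint_B\Big(\frac{|w(t)|^2}{|J|}\Big)^\sigma\dx&\le(\mu\Phi)^\sigma+c\,\Phi^\sigma\omega(t)^{1-\sigma}.
\end{align*}
Since $0\le\omega\le1$ and $\fint_J\omega\dt\le c\mu$, we have $\fint_J\omega^a\dt\le(c\mu)^{\min\{a,1\}}$ for every $a>0$. With $a=q(1-\sigma)/\sigma$, the left-hand side in the theorem is at most $c\mu^{3\beta}\Phi$, as claimed.
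\end{proof}

Theorem~\ref{thm:pcal} follows by taking $\phi(s)=s^p/p$ and $\delta$ small.

\end{document}
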